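\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}

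\title[Symmetric cones, numerical dimensions and tori]{Symmetric cones of semi-positive classes, numerical dimensions and complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear families of nef classes on a compact K\"ahler manifold which are parametrized by an irreducible symmetric cone of rank at least three, with numerical dimension proportional to the rank. We assume that almost every extremal class contains a positive current with continuous potentials. We prove that the family then has a unique linear lift to such currents, and that its numerical dimensions come from a complex representation of the Jordan algebra. This determines all the cones and multiplicities which occur. In particular, no power of the octonionic determinant and no odd power of the quaternionic determinant is the volume polynomial of a cone of semi-positive classes. For the cone of complex Hermitian matrices and multiplicity one, we show that smooth semi-positive classes are pulled back from a complex torus after a finite \'etale cover. No group action on the manifold is assumed.
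\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds in this paper are complex and connected.

Let $X$ be a compact K\"ahler manifold of dimension $n$. The numerical dimension $\nd(\alpha)$ of a nef class $\alpha\in H^{1,1}(X,\R)$ is the largest $k$ with $\alpha^k\neq0$. The basic example is \emph{the linear case}, in which $X$ is a torus. There the nef cone is the cone of semi-positive Hermitian matrices, the volume is the determinant, and the numerical dimension is the rank.

Hu and Xiao \cite{HX} showed that in the linear case the function
\[
I\mapsto \nd\Big(\sum_{i\in I}\alpha_i\Big)
\]
decides whether a product of nef classes $\alpha_i$ has the hard Lefschetz property. On any $X$ it decides whether the product vanishes. They also proved that this function is a polymatroid when $X$ is projective or the classes are semi-positive, and they raised the following problem.

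\begin{ques}[{\cite[Section 5]{HX}}]\label{ques rep}
Is the polymatroid of a collection of nef, or semi-positive, classes always algebraic, or even representable?
\end{ques}

The closest relatives of the linear case are the other irreducible symmetric cones. Such a cone is the cone of squares $C$ of a simple Euclidean Jordan algebra $J$. In rank $r\geq3$ these algebras are
\[
\Sym_r(\R),\qquad \Herm_r(\C),\qquad \Herm_r(\mathbb H),\qquad \Herm_3(\mathbb O).
\]
Each has a determinant and a rank function $\rk$. The last two contain projective planes in which the theorem of Pappus fails, so they are natural candidates for a negative answer to Question \ref{ques rep}.

\begin{defn}
Let $m\geq1$ be an integer. A \emph{Jordan slice of type $(J,m)$} on $X$ is a linear map $\Phi:J\to H^{1,1}(X,\R)$ such that
\[
\Phi(a)\ \text{is nef and}\ \nd\Phi(a)=m\rk a\qquad\text{for every } a\in C .
\]
\end{defn}

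For example, if $\Phi(C)$ is nef and $\Phi(a)^n$ is a positive constant times $(\det a)^m$, then $\Phi$ is a Jordan slice (see Section \ref{sec rep}).

\begin{ques}\label{ques slice}
Which types $(J,m)$ occur on compact K\"ahler manifolds? Must a slice which has the numerical dimensions of the linear case come from a torus?
\end{ques}

\subsubsection*{Known results}
For semi-ample classes the polymatroid is algebraic, and hence representable in characteristic zero \cite{CCLMZ,HX}; see also \cite{GHMSW,Huh}. The proof uses the morphisms defined by the classes. A Jordan slice contains a continuum of irrational classes, for which there are no such morphisms, even on a torus.

In positive characteristic the quaternionic case does occur. Huh, Micha\l ek, Wang and Xiao \cite{HMWX} showed that quaternionic Hermitian determinants are projective volume polynomials over every algebraically closed field of positive characteristic. So they cannot be excluded by any inequality between intersection numbers that is valid over all fields.

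Symmetric cones also appear in dynamics. Cantat and Zeghib \cite{CZ} classified the holomorphic actions of lattices of rank $n-1$ on compact K\"ahler manifolds of dimension $n\geq3$. Those which have infinite image on cohomology come from tori. Their arguments rely on the automorphisms.

\subsubsection*{Our results}
A class is \emph{semi-positive} if it contains a smooth semi-positive form. We call it \emph{continuously semi-positive} if it contains a closed positive current with continuous local potentials. The primitive idempotents of $J$ span the extreme rays of $C$ and form a compact manifold. ``Almost every'' refers to its Lebesgue measure.

\begin{thrmx}\label{thm main}
Let $X$ be a compact K\"ahler manifold and let $\Phi$ be a Jordan slice of type $(J,m)$ on $X$, where $J$ has rank $r\geq3$. Assume that $\Phi(c)$ is continuously semi-positive for almost every primitive idempotent $c$.
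\begin{enumerate}
\item There is a unique linear map $h$ from $J$ to closed real $(1,1)$ currents with continuous local potentials such that $h(a)\in\Phi(a)$ for all $a\in J$ and $h(a)\geq0$ for all $a\in C$. If almost every $\Phi(c)$ is semi-positive, then all the $h(a)$ are smooth.
\item There is a unital homomorphism of Jordan algebras $H:J\to\Herm_{rm}(\C)$ such that
\[
\nd\Phi(a)=\rk H(a)\qquad\text{for all } a\in C.
\]
In particular, the polymatroid of any finite set of classes in $\Phi(C)$ is representable over $\C$.
\end{enumerate}
\end{thrmx}

This answers the first part of Question \ref{ques slice} for semi-positive classes.

\begin{corx}\label{cor class}
Let $J$ be a simple Euclidean Jordan algebra of rank $r\geq3$ and let $m\geq1$. The following are equivalent:
\begin{enumerate}
\item some compact K\"ahler manifold has a Jordan slice of type $(J,m)$ for which $\Phi(C)$ consists of continuously semi-positive classes;
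\item some compact K\"ahler manifold $X$ of dimension $n=rm$ has a linear map $\Phi:J\to H^{1,1}(X,\R)$ for which $\Phi(C)$ consists of semi-positive classes and $\Phi(a)^n$ is a positive constant times $(\det a)^m$;
\item $J=\Sym_r(\R)$, or $J=\Herm_r(\C)$, or $J=\Herm_r(\mathbb H)$ and $m$ is even.
\end{enumerate}
\end{corx}

The next theorem recognizes the linear case from its numerical dimensions. It produces holomorphic $1$-forms from a hypothesis on $(1,1)$ classes alone.

\begin{thrmx}\label{thm torus}
Let $X$ be a compact K\"ahler manifold and let $r\geq3$. Let $\Phi:\Herm_r(\C)\to H^{1,1}(X,\R)$ be a linear map such that, for every matrix $A\geq0$, the class $\Phi(A)$ is semi-positive and $\nd\Phi(A)=\rk A$. Then there are a finite cyclic \'etale cover $\pi:Y\to X$ and holomorphic $1$-forms $\eta_1,\dots,\eta_r$ on $Y$ with $\eta_1\wedge\dots\wedge\eta_r\neq0$ such that, possibly after composing $\Phi$ with transposition,
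\[
\pi^*\Phi(A)=\Big[\ii\sum_{j,k}a_{jk}\,\eta_j\wedge\overline{\eta}_k\Big]\qquad\text{for all } A=(a_{jk}).
\]
In particular, $\pi^*\Phi$ is pulled back from the Albanese torus of $Y$, and $\pi_1(X)$ is infinite.
\end{thrmx}

\begin{rmk}
Smoothness is needed in Theorem \ref{thm torus}. Let $T$ be a torus of dimension $r$ and let $X$ be the blow-up of $T/\{\pm1\}$ at its singular points. The constant forms on $T$ give a continuously semi-positive slice of type $(\Herm_r(\C),1)$ on $X$, and $X$ is simply connected.
\end{rmk}

\begin{rmk}
We do not settle Question \ref{ques rep} for arbitrary finite collections of classes. We also do not know whether Theorem \ref{thm main}(2) holds without the assumption on potentials. For nef classes it fails in rank two: the nef cone of a K3 surface without curves is a Lorentz cone of dimension $20$.
\end{rmk}

The main step is the construction of $h$. A linear relation between rank one elements in a rank two face of $C$ lifts to currents up to an error $dd^cu$. The function $u$ is constant along the null directions of that face. When $r\geq3$, the face moves in a one-parameter family. Since $C^0(X)$ is separable, for almost every face $u$ is uniformly close to functions attached to other faces of the family. A cohomological identity, in which the distance between the two faces cancels, then forces the energy of $u$ to vanish.

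\subsection*{Organization}
Section \ref{sec pre} collects facts on Jordan algebras and currents, and proves a uniqueness lemma. Section \ref{sec lift} constructs the linear lift. Section \ref{sec rep} completes the proof of Theorem \ref{thm main} and deduces Corollary \ref{cor class}. Section \ref{sec torus} proves Theorem \ref{thm torus}.

\section{Preliminaries}\label{sec pre}

\subsection*{Jordan algebras}
Our reference is \cite[Chapters III--VI]{FK}. Let $J$ be a simple Euclidean Jordan algebra of rank $r$, with unit $e$ and closed cone of squares $C$. For an idempotent $c$, let $J(c,\lambda)$ be the $\lambda$-eigenspace of multiplication by $c$. For a Jordan frame $c_1,\dots,c_r$, put $J_{ij}=J(c_i,\frac12)\cap J(c_j,\frac12)$. Let $G$ be the identity component of the group of linear automorphisms of $C$. By a \emph{rank one element} we always mean one lying in $C$. We use the following standard facts.

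\begin{itemize}
\item[(J1)] The group $G$ preserves rank. It acts transitively on Jordan frames, and it moves any element of $C$ to an idempotent.
\item[(J2)] The faces of $C$ are the cones $C\cap J(c,1)$, with $c$ idempotent. The extreme rays are spanned by the rank one elements.
\item[(J3)] For a primitive idempotent $c$, the Frobenius transformations give a homomorphism $\tau_c:J(c,\frac12)\to G$. The map $\tau_c(z)$ fixes $J(c,0)$ pointwise, and
\[
\tau_c(z)c=c+z+(e-c)z^2.
\]
For $z\neq0$, the last term is a rank one element of $J(c,0)$.
\item[(J4)] Every interior point of $C$ has the form $t\,\tau_c(z)c+y$, with $t>0$ and $y\in C\cap J(c,0)$.
\end{itemize}
For matrices, (J4) is the first step of the Cholesky decomposition.

\begin{lem}\label{lem triple}
Let $p,q,w$ be rank one elements whose sum has rank three, and let $c_1,\dots,c_r$ be a Jordan frame. Then $(p,q,w)=(gc_1,gc_2,gc_3)$ for some $g\in G$.
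\end{lem}

\begin{proof}
By (J1) we may assume that $c=p+q+w$ is an idempotent. The nonzero eigenvalue of each of $p,q,w$ is at most $1$, and $\tr c=3$. Hence $p,q,w$ are primitive idempotents. Their mutual inner products are nonnegative, and $\tr c^2=3$ shows that they vanish. So $p,q,w$ are part of a Jordan frame, and (J1) applies.
\end{proof}

\subsection*{Currents}
Fix a K\"ahler form $\omega$ on $X$ with $\int\omega^n=1$. We use the theory of Bedford and Taylor \cite{BT} for continuous potentials. Products of closed positive currents with such potentials are closed and positive, represent the cup product, and are continuous under locally uniform convergence of the potentials. Integration by parts and the Cauchy--Schwarz inequality are valid for differences of continuous quasi-plurisubharmonic functions.

The following lemma adapts B\l ocki's uniqueness argument \cite{Blocki} to classes which need not be big.

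\begin{lem}\label{lem unique}
Let $\theta,\theta'$ be closed positive $(1,1)$ currents with continuous local potentials in a nef class $\beta$, and let $k=\nd(\beta)\geq1$. If
\[
\theta^k\wedge\omega^{n-k}=\theta'^k\wedge\omega^{n-k},
\]
then $\theta=\theta'$.
\end{lem}

\begin{proof}
Write $\theta'=\theta+dd^cu$. For $0<\varepsilon\leq1$ put
\[
\theta_\varepsilon=\theta+\varepsilon\omega,\qquad \theta'_\varepsilon=\theta'+\varepsilon\omega,\qquad \sigma_\varepsilon=\tfrac12(\theta_\varepsilon+\theta'_\varepsilon),\qquad V_\varepsilon=\int\theta_\varepsilon^n.
\]
Then $V_\varepsilon$ is at least a positive constant times $\varepsilon^{n-k}$. By \cite{Yau} there is a K\"ahler form $\omega_\varepsilon=\sigma_\varepsilon+dd^c\psi_\varepsilon$ with $\omega_\varepsilon^n=V_\varepsilon\omega^n$.

Fix a smooth form $\vartheta\in\beta$. By \cite[Theorem 1]{GPTW}, the sup-normalized potential of $\omega_\varepsilon$ with respect to $\vartheta+\varepsilon\omega$ stays within a distance independent of $\varepsilon$ from the largest nonpositive $(\vartheta+\varepsilon\omega)$-psh function. Since a bounded $\vartheta$-psh function exists, we may assume that $|\psi_\varepsilon|\leq M$ with $M$ independent of $\varepsilon$.

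For $0\leq j\leq n-1$ set
\[
b_j=V_\varepsilon^{-1}\int du\wedge d^cu\wedge\omega_\varepsilon^j\wedge\sigma_\varepsilon^{n-1-j}.
\]
We have $\theta^{k+1}=\theta'^{k+1}=0$. Together with the hypothesis, this gives
\[
V_\varepsilon b_0\leq\sum_{i=0}^{n-1}\int du\wedge d^cu\wedge\theta_\varepsilon^i\wedge\theta_\varepsilon'^{\,n-1-i}
=\int u\,(\theta_\varepsilon^n-\theta_\varepsilon'^{\,n})=O(\varepsilon^{n-k+1}).
\]
So $b_0\to0$ as $\varepsilon\to0$. Let $j\leq n-2$ and $T=\omega_\varepsilon^j\wedge\sigma_\varepsilon^{n-2-j}$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
V_\varepsilon(b_{j+1}-b_j)&=\int du\wedge d^c\psi_\varepsilon\wedge(\theta'_\varepsilon-\theta_\varepsilon)\wedge T\\
&\leq2(V_\varepsilon b_j)^{1/2}\Big(\int d\psi_\varepsilon\wedge d^c\psi_\varepsilon\wedge\sigma_\varepsilon\wedge T\Big)^{1/2}.
\end{align*}
The last integral equals $\int\psi_\varepsilon(\sigma_\varepsilon-\omega_\varepsilon)\wedge\sigma_\varepsilon\wedge T$, which is at most $2MV_\varepsilon$. Hence $b_{j+1}\leq b_j+2(2Mb_j)^{1/2}$, and so $b_{n-1}\to0$.

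Up to a dimensional constant, $b_{n-1}$ equals $\int|du|^2_{\omega_\varepsilon}\omega^n$. Since $|du|_\omega^2\leq|du|^2_{\omega_\varepsilon}\tr_\omega\omega_\varepsilon$, we have
\[
\Big(\int|du|_\omega\,\omega^n\Big)^2\leq\int|du|^2_{\omega_\varepsilon}\,\omega^n\cdot\int\tr_\omega\omega_\varepsilon\;\omega^n .
\]
The last factor is cohomological and bounded. Therefore $du=0$.
\end{proof}

\section{Linear lifts}\label{sec lift}

In this section we prove Theorem \ref{thm main}(1). Its hypotheses are in force throughout. Note that $n\geq rm\geq3m$. We put $\Omega=\omega^{n-3m}$.

For $a\in C$, let $\cT(a)$ be the set of closed positive currents with continuous local potentials in the class $\Phi(a)$. For a face $F$ of $C$, let $\cT(F)=\bigcup_{a\in F}\cT(a)$ and
\[
\cD(F)=\{u\in C^0(X,\R)\mid dd^cu=\sigma-\sigma'\ \text{for some } a\in F \text{ and }\sigma,\sigma'\in\cT(a)\}.
\]
Two observations will be used repeatedly.
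\begin{itemize}
\item[(V)] Let $a_1,\dots,a_N\in C$ with $N>m\rk(a_1+\dots+a_N)$. Then $\Phi(a_1)\cdots\Phi(a_N)$ pairs to zero with every product of nef classes, and $\theta_1\wedge\dots\wedge\theta_N=0$ whenever $\theta_i\in\cT(a_i)$.
\item[(E)] For fixed $a\in C$, the set $\cT(ga)$ is nonempty for Haar almost every $g\in G$.
\end{itemize}
For (V), expand $\Phi(a_1+\dots+a_N)^N=0$ and use the nonnegativity of nef intersection numbers. For (E), write $a$ as a sum of rank one elements. For each of them, the orbit map from $G$ to the manifold of extreme rays is a submersion.

Fix a Jordan frame $c_1,\dots,c_r$, and let $F_0$ be the face generated by $c_1+c_2$. Choose $z_0\in J_{23}$ with $z_0^2=c_2+c_3$, and put $n_s=\tau_{c_2}(sz_0)$ for $s\in\R$. This is a one-parameter subgroup of $G$, and
\[
n_sc_1=c_1,\qquad n_sc_2=c_2+sz_0+s^2c_3 .
\]

\begin{lem}\label{lem scaling}
Let $g\in G$ and $u\in\cD(gF_0)$, and let $S$ be a product of $2m$ members of $\cT(gF_0)$. Let $\theta_s\in\cT(gn_sc_2)$ and $\theta\in\cT(gc_3)$. Then, for $v=1$ and for $v=u$,
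\[
\int v\,S\wedge\theta_s^m\wedge\Omega=s^{2m}\int v\,S\wedge\theta^m\wedge\Omega .
\]
\end{lem}

\begin{proof}
By (V) we have $dd^cu\wedge S=0$. Hence $\int du\wedge d^cu\wedge S\wedge\omega^{n-2m-1}=0$, and the Cauchy--Schwarz inequality shows that $uS$ is closed.

It is enough to treat $v=1$ and $v=u+\|u\|_\infty$. In both cases $vS$ and $\|v\|_\infty S-vS$ are closed positive currents. Let $\gamma$ be a product of $n-2m-1$ nef classes. By (V),
\[
0\leq[vS]\cdot\Phi(gc_2)\cdot\gamma\leq\|v\|_\infty[S]\cdot\Phi(gc_2)\cdot\gamma=0 .
\]
So for every real $t$,
\[
0\leq[vS]\cdot\Phi(gn_tc_2)\cdot\gamma=t\,[vS]\cdot\Phi(gz_0)\cdot\gamma+t^2\,[vS]\cdot\Phi(gc_3)\cdot\gamma .
\]
The term linear in $t$ must vanish. Therefore
\[
[vS]\cdot\Phi(gn_sc_2)\cdot\gamma=s^2\,[vS]\cdot\Phi(gc_3)\cdot\gamma .
\]
Applying this $m$ times proves the lemma.
\end{proof}

\begin{prop}\label{prop energy}
Let $p,q,w$ be rank one elements whose sum has rank three, and let $F$ be the face generated by $p+q$. For almost every $g\in G$ the following holds. If $\theta_p\in\cT(gp)$, $\theta_w\in\cT(gw)$, and $\sigma,\sigma'\in\cT(a)$ for some $a\in gF$, then
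\begin{equation}\label{eq exchange}
\theta_p^m\wedge\sigma^m\wedge\theta_w^m\wedge\Omega=\theta_p^m\wedge\sigma'^m\wedge\theta_w^m\wedge\Omega .
\end{equation}
\end{prop}

\begin{proof}
Right translations preserve Haar null sets. So by Lemma \ref{lem triple} we may assume that $(p,q,w)=(c_1,c_2,c_3)$ and $F=F_0$.

\emph{Step 1: the choice of $g$.}
By (E) there is a Borel set $G_1\subset G$ of full measure on which $\cT(gc_2)\neq\emptyset$. Fix a countable basis of the topology of $C^0(X,\R)$. For a member $O$ of this basis, put
\[
A_O=\{g\in G_1\mid O\cap\cD(gF_0)\neq\emptyset\}.
\]
Choose smooth forms $\vartheta(a)\in\Phi(a)$ depending linearly on $a$. Consider the tuples
\[
(g,a,\varphi,\varphi')\in G_1\times F_0\times C^0(X,\R)^2
\]
for which $\varphi$ and $\varphi'$ are $\vartheta(ga)$-psh and $\varphi-\varphi'\in O$. They form a Borel subset of a Polish space, and $A_O$ is its projection. Thus $A_O$ is a Suslin set, and in particular it is Haar measurable.

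Let $B_O$ be the set of $g\in A_O$ such that $gn_s\notin A_O$ for almost every $s\in\R$. It is measurable by Fubini's theorem. For each $g\in G$, the set $\{s\mid gn_s\in B_O\}$ is null. Indeed, if it is nonempty, then $gn_s\notin A_O$ for almost every $s$. By Fubini's theorem again, $B_O$ is null.

Now take any $g\in G_1$ outside the countably many sets $B_O$. Then $g$ has the following property.
\begin{itemize}
\item[($*$)] For every $u\in\cD(gF_0)$ and $\delta>0$, there are $s\neq0$ and $u'\in\cD(gn_sF_0)$ with $\|u-u'\|_\infty<\delta$ and $\cT(gn_sc_2)\neq\emptyset$.
\end{itemize}
To see this, take $O\ni u$ of diameter less than $\delta$, and use $g\in A_O\setminus B_O$.

\emph{Step 2: vanishing of the energy.}
Write $\sigma-\sigma'=dd^cu$. Fix $0\leq i\leq m-1$ and put
\[
T=\theta_p^m\wedge\sigma^i\wedge\sigma'^{\,m-1-i},\qquad
\mathcal E=\int du\wedge d^cu\wedge T\wedge\theta_w^m\wedge\Omega .
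\]
Given $\delta>0$, take $s$ and $u'$ as in ($*$), and let $\theta_s\in\cT(gn_sc_2)$. Both $gc_1$ and $gn_sc_2$ lie in the rank two face $gn_sF_0$. Hence $dd^cu'\wedge\theta_p^m\wedge\theta_s^m=0$ by (V), and integration by parts gives
\[
\int u'\,dd^cu\wedge T\wedge\theta_s^m\wedge\Omega=0 .
\]
We apply Lemma \ref{lem scaling} to $S=\sigma\wedge T$ and $S=\sigma'\wedge T$, first with $v=u$ and then with $v=1$:
\begin{align*}
s^{2m}\mathcal E&=-\int u\,dd^cu\wedge T\wedge\theta_s^m\wedge\Omega\\
&=\int(u'-u)(\sigma-\sigma')\wedge T\wedge\theta_s^m\wedge\Omega\\
&\leq\delta\int(\sigma+\sigma')\wedge T\wedge\theta_s^m\wedge\Omega\\
&=\delta\,s^{2m}\int(\sigma+\sigma')\wedge T\wedge\theta_w^m\wedge\Omega .
\end{align*}
The factor $s^{2m}$ cancels, and the last integral does not depend on $s$ or $\delta$. Therefore $\mathcal E=0$.

By the Cauchy--Schwarz inequality, $\int d\chi\wedge d^cu\wedge T\wedge\theta_w^m\wedge\Omega=0$ for every smooth function $\chi$. That is, $dd^cu\wedge T\wedge\theta_w^m\wedge\Omega=0$. Summing over $i$ gives \eqref{eq exchange}.
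\end{proof}

\begin{prop}\label{prop relation}
Let $p,q,p',q'$ be rank one elements with $p+q=p'+q'$, and assume that $p$ and $p'$ are not proportional. Then for almost every $g\in G$ we have
\[
\theta_p+\theta_q=\theta_{p'}+\theta_{q'}
\]
for all choices of currents $\theta_p\in\cT(gp)$, $\theta_q\in\cT(gq)$, $\theta_{p'}\in\cT(gp')$, $\theta_{q'}\in\cT(gq')$.
\end{prop}

\begin{proof}
By (J2), $p+q$ has rank two. Let $F$ be the face it generates, and choose a rank one element $w$ with $\rk(p+q+w)=3$. Below, $\theta_x$ denotes an arbitrary member of $\cT(gx)$.

Let $x,y,y'\in F$ have rank one, with $y$ and $y'$ not proportional to $x$. We claim that, for almost every $g$, the measures
\begin{equation}\label{eq two}
\theta_x^m\wedge\theta_y^m\wedge\theta_w^m\wedge\Omega
\qquad\text{and}\qquad
\theta_x^m\wedge\theta_{y'}^m\wedge\theta_w^m\wedge\Omega
\end{equation}
are positive multiples of each other.

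By Lemma \ref{lem triple} we may assume that $(x,y,w)=(c_1,c_2,c_3)$. After rescaling $y'$, we have $y'=tc_1+\zeta+c_2$ with $\zeta\in J_{12}$. For each rational $\varepsilon>0$, choose $M_\varepsilon>0$ so large that
\[
a_\varepsilon=(1+\varepsilon)y+M_\varepsilon x-y'=(M_\varepsilon-t)c_1-\zeta+\varepsilon c_2
\]
lies in $F$. For almost every $g$, Proposition \ref{prop energy} holds for $(x,y,w)$ and all the sets $\cT(ga_\varepsilon)$ are nonempty. Apply \eqref{eq exchange} to
\[
\sigma=(1+\varepsilon)\theta_y+M_\varepsilon\theta_x,\qquad \sigma'=\theta_{y'}+\theta_{a_\varepsilon}.
\]
Since $\theta_x^{m+1}=0$, the second measure in \eqref{eq two} is at most $(1+\varepsilon)^m$ times the first. Let $\varepsilon\to0$. The same argument with $y$ and $y'$ exchanged gives the opposite inequality. This proves the claim.

Apply the claim to $(x,y,y')=(p,q,p')$ and to $(p',p,q')$. By (E) we may also assume that some $\theta_w\in\cT(gw)$ exists. Put
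\[
\theta=\theta_p+\theta_q+\theta_w,\qquad\theta'=\theta_{p'}+\theta_{q'}+\theta_w .
\]
By (V), $\theta^{3m}$ is a constant times $\theta_p^m\wedge\theta_q^m\wedge\theta_w^m$, and similarly for $\theta'$. So $\theta^{3m}\wedge\Omega$ and $\theta'^{\,3m}\wedge\Omega$ are proportional. They have the same mass, because $\theta$ and $\theta'$ are cohomologous, and hence they are equal. The class of $\theta$ has numerical dimension $3m$, so Lemma \ref{lem unique} gives $\theta=\theta'$.
\end{proof}

It remains to pass from these relations to linearity. We use the parallelogram law, as in the Jordan--von Neumann characterization of inner products.

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
For $1\leq j\leq r$ put
\[
J_j=J(c_j+\dots+c_r,1),\qquad Z_j=\bigoplus_{k>j}J_{jk},
\]
so that $J_j=\R c_j\oplus Z_j\oplus J_{j+1}$, where $J_{r+1}=0$. For $z\in Z_j$ put
\[
q_j(z)=(e-c_j)z^2\in J_{j+1},\qquad p_j(z)=c_j+z+q_j(z).
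\]
By (J3), $p_j(z)$ has rank one, and so does $q_j(z)$ when $z\neq0$. Since $q_j$ is quadratic,
\begin{equation}\label{eq parabola}
p_j(z+y)+p_j(z-y)=2p_j(z)+2q_j(y).
\end{equation}

Let $Z_j(\Q)$ be the $\Q$-span of a basis of $Z_j$. By (E) and Proposition \ref{prop relation}, there is a $g\in G$ with the following properties for all $j$ and all $z,y\in Z_j(\Q)$ with $y\neq0$:
\begin{itemize}
\item $\cT(gp_j(z))\neq\emptyset$, and also $\cT(gc_r)\neq\emptyset$;
\item the conclusion of Proposition \ref{prop relation} holds for the relation \eqref{eq parabola}.
\end{itemize}
Replacing $\Phi$ by $\Phi\circ g$, we may assume that $g=1$. Choose $\theta_{j,z}\in\cT(p_j(z))$ for all $j$ and all $z\in Z_j(\Q)$.

We construct $h$ on $J_j$ by descending induction on $j$. Suppose that it has been constructed on $J_{j+1}$. Then $h(q_j(y))\in\cT(q_j(y))$, and so
\[
\theta_{j,z+y}+\theta_{j,z-y}=2\theta_{j,z}+2h(q_j(y))\qquad\text{for } z,y\in Z_j(\Q).
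\]
The currents
\[
\ell(z)=\theta_{j,z}-\theta_{j,0}-h(q_j(z))\in\Phi(z)
\]
therefore satisfy $\ell(0)=0$ and $\ell(z+y)+\ell(z-y)=2\ell(z)$. Thus $\ell$ is $\Q$-linear, and it extends to an $\R$-linear map on $Z_j$. Define
\[
h(tc_j+z+x)=t\,\theta_{j,0}+\ell(z)+h(x)\qquad(t\in\R,\ z\in Z_j,\ x\in J_{j+1}).
\]
Then $h(p_j(z))=\theta_{j,z}\geq0$ for $z\in Z_j(\Q)$. By continuity, $h(p_j(z))\geq0$ for all $z\in Z_j$. By (J4), applied to $J_j$, the map $h$ is positive on $C\cap J_j$. This proves existence.

If almost every $\Phi(c)$ is semi-positive, we can choose $g$ so that all the $\theta_{j,z}$ can be taken smooth. Then $h$ takes values in smooth forms.

For uniqueness, note that Proposition \ref{prop relation} allows any choice of the four currents. Changing only the first one shows that $\cT(p_1(z))$ has a single element for each $z\in Z_1(\Q)$. The span of these $p_1(z)$ contains $c_1$, $Z_1$ and $q_1(Z_1)$. The last set contains every primitive idempotent of $J_2$. So the span is $J$, and $h$ is unique.
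\end{proof}

\section{Representability and classification}\label{sec rep}

We now extract a representation of $J$ from the lift $h$.

\begin{lem}\label{lem hom}
Let $H:J\to\Herm_{rm}(\C)$ be a linear map. Assume that $H(e)$ is the identity, that $H(a)\geq0$ for $a\in C$, and that $\rk H(c)\leq m$ for every primitive idempotent $c$. Then $H$ is a Jordan homomorphism, and $\rk H(a)=m\rk a$ for all $a\in J$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_r$ be any Jordan frame. The matrices $H(c_i)$ add up to the identity and have rank at most $m$. So their images have dimension $m$ and form a direct sum, and the $H(c_i)$ are the corresponding projections. For $a=\sum\lambda_ic_i$ it follows that $H(a^2)=H(a)^2$ and $\rk H(a)=m\rk a$. Every $a\in J$ has this form for some frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
Put $k=rm$. The positive current $h(e)^k$ is nonzero. Hence there are a coordinate ball, an ordering of its coordinates and a test function $\chi\geq0$ with
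\[
\int\chi\,h(e)^k\wedge\gamma>0,\qquad\text{where }\gamma=\bigwedge_{j>k}\ii\,dz_j\wedge d\overline z_j .
\]
Let $h_\delta(a)$ be the convolution of $h(a)$ with a standard smoothing kernel of radius $\delta$. Let $M_\delta(a)$ be the $k\times k$ Hermitian matrix function obtained by restricting $h_\delta(a)$ to the first $k$ coordinate directions. It is linear in $a$ and semi-positive for $a\in C$.

The local potentials of $h_\delta(a)$ converge uniformly as $\delta\to0$. So $\int\chi\det M_\delta(e)$ has a positive limit. For a primitive idempotent $c$ we have $h(c)^{m+1}=0$, and therefore
\[
\int\chi\,h_\delta(c)^{m+1}\wedge h_\delta(e)^{k-m-1}\wedge\gamma\longrightarrow0 .
\]
At a point where $M_\delta(e)$ is invertible, put
\[
H_\delta(a)=M_\delta(e)^{-1/2}M_\delta(a)M_\delta(e)^{-1/2}.
\]
The last integrand is nonnegative everywhere. At such a point it is a constant times $\chi\,s_{m+1}(H_\delta(c))\det M_\delta(e)$, where $s_{m+1}$ is the elementary symmetric function of degree $m+1$ in the eigenvalues.

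Let $c^{(1)},c^{(2)},\dots$ be a dense sequence of primitive idempotents. By the above, for each $N$ we can choose $\delta$ and a point at which the map $H^{(N)}=H_\delta$ satisfies
\[
\sum_{i\leq N}s_{m+1}\big(H^{(N)}(c^{(i)})\big)<\frac1N .
\]
The unital positive linear maps $J\to\Herm_k(\C)$ form a compact set. Any limit point $H$ of the $H^{(N)}$ satisfies the hypotheses of Lemma \ref{lem hom}. Thus $H$ is a Jordan homomorphism, and $\rk H(a)=m\rk a=\nd\Phi(a)$ for $a\in C$.

Finally, for $a_1,\dots,a_N\in C$ and $I\subset\{1,\dots,N\}$,
\[
\nd\Big(\sum_{i\in I}\Phi(a_i)\Big)=\rk\sum_{i\in I}H(a_i)=\dim\sum_{i\in I}\operatorname{Im}H(a_i).
\]
So the subspaces $\operatorname{Im}H(a_i)\subset\C^k$ represent the polymatroid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor class}]
(2)$\Rightarrow$(1). The class $\Phi(e)$ has numerical dimension $n$. By \cite[Theorem B]{HX}, a product of nef classes is nonzero exactly when the sum of any $j$ of its factors has numerical dimension at least $j$. Hence, for $a\in C$,
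\[
\nd\Phi(a)=\max\{j\mid\Phi(a)^j\cdot\Phi(e)^{n-j}>0\}.
\]
This is the degree in $t$ of $\det(ta+e)^m$, which is $m\rk a$.

(1)$\Rightarrow$(3). Theorem \ref{thm main} gives a unital homomorphism $H:J\to\Herm_{rm}(\C)$. It is injective, because $J$ is simple. By Albert's theorem \cite{Albert}, $\Herm_3(\mathbb O)$ does not embed in an associative algebra, so $J\neq\Herm_3(\mathbb O)$.

Suppose that $J=\Herm_r(\mathbb H)$. The space $J_{12}\cong\mathbb H$ has a basis $z_1,\dots,z_4$ with $z_iz_j=\delta_{ij}(c_1+c_2)$. The $H(z_i)$ are four anticommuting involutions of $\operatorname{Im}H(c_1+c_2)\cong\C^{2m}$. They make this space a module over the Clifford algebra $M_4(\C)$. So $4$ divides $2m$.

(3)$\Rightarrow$(2). Take $m$ copies of the standard representation on $\C^r$ in the real and complex cases. Take $m/2$ copies of the standard representation on $\mathbb H^r=\C^{2r}$ in the quaternionic case. The determinant of the resulting representation is $(\det a)^m$. View its matrices as constant forms on any torus of dimension $rm$.
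\end{proof}

\section{Holomorphic one-forms}\label{sec torus}

In this section we prove Theorem \ref{thm torus}. Let $J=\Herm_r(\C)$, and let $h$ be the smooth lift given by Theorem \ref{thm main}. We extend $h$ complex linearly to all matrices. We want to write
\begin{equation}\label{eq factor}
h(A)=\ii\sum_{j,k}a_{jk}\,\eta_j\wedge\overline\eta_k
\end{equation}
with $(1,0)$ forms $\eta_j$.

In local coordinates, write $\eta_j=\sum_lf_{jl}\,dz_l$ and $f=(f_{jl})\in\C^{rn}$. Then \eqref{eq factor} says that the $rn\times rn$ Hermitian matrix of coefficients of $h$ equals $ff^*$. In particular, the set of points where $h$ has the form \eqref{eq factor} is closed. On an open set where it has this form and is nonzero, $f$ can be chosen smooth locally, and it is unique up to a function of modulus one.

Let $U$ be the nonempty open set where $h(e)^r\neq0$. At $x\in U$ the form $h(e)$ has rank exactly $r$, and its kernel lies in the kernel of every $h(A)$. Each $h(c)$, with $c$ a primitive idempotent, has rank at most one. By Lemma \ref{lem hom}, in a unitary frame of the quotient of $T_xX$ by this kernel, $h$ is a Jordan automorphism of $\Herm_r(\C)$.

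The automorphism group has two components, consisting of the maps $A\mapsto uAu^*$ and $A\mapsto uA^Tu^*$ with $u$ unitary. So the set $U^+\subset U$ where \eqref{eq factor} holds is open and closed in $U$. After composing $\Phi$ with transposition if necessary, we may assume that $U^+\neq\emptyset$.

\begin{lem}\label{lem closed}
Let $\eta_1,\dots,\eta_r$ be smooth forms satisfying \eqref{eq factor} on an open subset of $U^+$. Then there is a $(1,0)$ form $\gamma$ such that
\[
d\eta_j=(\overline\gamma-\gamma)\wedge\eta_j\quad\text{for all } j,\qquad d(\overline\gamma-\gamma)=0 .
\]
\end{lem}

\begin{proof}
Locally, complete the $\eta_j$ to a coframe $\eta_1,\dots,\eta_n$, and write $\partial\overline\eta_k=\sum_l\gamma_{kl}\wedge\overline\eta_l$. For $j,k\leq r$ the form $\eta_j\wedge\overline\eta_k$ is closed, so
\[
\partial\eta_j\wedge\overline\eta_k=\sum_l\eta_j\wedge\gamma_{kl}\wedge\overline\eta_l .
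\]
For $l\neq k$ this gives $\eta_j\wedge\gamma_{kl}=0$ for all $j\leq r$, and hence $\gamma_{kl}=0$. For $l=k$ it gives $\partial\eta_j=\eta_j\wedge\gamma_{kk}$ for all $j\leq r$. So $\gamma=\gamma_{kk}$ does not depend on $k$, and $\partial\eta_j=-\gamma\wedge\eta_j$.

Conjugating $\partial\overline\eta_j=\gamma\wedge\overline\eta_j$ gives $\overline\partial\eta_j=\overline\gamma\wedge\eta_j$. This proves the first formula. Differentiating it, we get $d(\overline\gamma-\gamma)\wedge\eta_j=0$ for $j=1,2,3$. A $2$-form divisible by three independent $1$-forms is zero.
\end{proof}

Locally we can write $\overline\gamma-\gamma=\ii\,dt$ with $t$ real. The forms $e^{-\ii t}\eta_j$ are then closed, hence holomorphic, and they still satisfy \eqref{eq factor}.

\begin{lem}\label{lem extend}
There are a flat unitary line bundle $L$ on $X$ and sections $\eta_1,\dots,\eta_r\in H^0(X,\Omega^1_X\otimes L)$ which satisfy \eqref{eq factor} on all of $X$.
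\end{lem}

\begin{proof}
We first show that $U^+$ is dense. Let $B$ be a coordinate ball meeting $U^+$. On $B\cap U^+$ the function $\log|\eta_1\wedge\dots\wedge\eta_r|^2$, computed in the Euclidean norm, is well defined and psh. It tends to $-\infty$ at the boundary of $U^+$, because that boundary is disjoint from $U$. Its extension by $-\infty$ is therefore psh on $B$, and so $B\setminus U^+$ has measure zero. Since $X$ is connected, $U^+$ is dense. It follows that $h$ has the form \eqref{eq factor} at every point.

Let $Z$ be the set where $h(e)=0$. Near a point of $X\setminus Z$, choose $f$ smooth, and let $f_0$ be a nonvanishing component of $f$. On $U^+$ we have $\overline\gamma=\overline\partial f_0/f_0$. So $\gamma$ extends smoothly, and the identities of Lemma \ref{lem closed} extend by density. Thus $f$ can be chosen holomorphic locally on $X\setminus Z$, and it is then unique up to a constant of modulus one. This defines $L$ and the $\eta_j$ on $X\setminus Z$.

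In a coordinate ball, $|f|^2$ is the trace of the coefficient matrix of $h(e)$. It is a smooth nonnegative function with zero set $Z$. Its logarithm is psh off $Z$, hence on the whole ball. At $x\in Z$ we have $|f|^2=O(|z-x|^2)$. So $Z$ is exactly the set where $\log|f|$ has Lelong number at least $1$. By Siu's theorem \cite{Siu}, $Z$ is analytic.

Consider a general point of a component of $Z$ of codimension one, with coordinates in which $Z=\{z_1=0\}$. Write the monodromy of $f$ around $Z$ as $e^{2\pi\ii\lambda}$, with $0\leq\lambda<1$. The function $z_1^{-\lambda}f$ is single-valued and is $O(|z_1|^{-\lambda})$, so it extends holomorphically. Hence, near a general point of the component,
\[
|f|^2=|z_1|^{2(\lambda+N)}|\widetilde f|^2,
\]
where $N\geq0$ is an integer and $\widetilde f$ is holomorphic and nonvanishing. Since $|f|^2$ is smooth, $\lambda=0$.

The kernel of the surjection $\pi_1(X\setminus Z)\to\pi_1(X)$ is normally generated by the loops just considered. So $L$ extends to $X$. The $\eta_j$ are bounded, so they extend as well.
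\end{proof}

The last step is a standard argument from the theory of cohomology jump loci.

\begin{proof}[Proof of Theorem \ref{thm torus}]
We show that $L$ is torsion. The $\overline\eta_j$ are harmonic $(0,1)$ forms with values in $L^{-1}$. Put $d=h^1(X,L^{-1})$ and
\[
\Sigma=\{M\in\Pic^\tau(X)\mid h^1(X,M)\geq d\}.
\]
By \cite{Wang}, $\Sigma$ is a finite union of torsion translates of subtori. If $L$ is not torsion, then $L^{-1}$ lies on such a translate of positive dimension.

Let $\xi\in H^1(X,\mathcal O_X)$ be a nonzero tangent vector to that translate. By the tangent cone theorem of Green and Lazarsfeld \cite[Theorem 1.6]{GL}, the complex
\[
H^0(X,L^{-1})\xrightarrow{\ \xi\ }H^1(X,L^{-1})\xrightarrow{\ \xi\ }H^2(X,L^{-1})
\]
has middle cohomology of dimension at least $d$. So the second map is zero.

Write $\xi=[\overline\zeta]$, with $\zeta$ a nonzero holomorphic $1$-form. Each $\overline\zeta\wedge\overline\eta_j$ is harmonic and has zero class, so $\zeta\wedge\eta_j=0$. It follows that $\eta_1\wedge\eta_2=0$, which is false on $U^+$.

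Therefore $L$ is torsion, and its unitary character defines a finite cyclic \'etale cover $\pi:Y\to X$. On $Y$ the $\eta_j$ are holomorphic $1$-forms satisfying \eqref{eq factor}, and their wedge product is nonzero over $U^+$. Holomorphic $1$-forms on $Y$ are pulled back from its Albanese torus. Finally $b_1(Y)\geq2r$, so $\pi_1(X)$ is infinite.
\end{proof}

\end{document}
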